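\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title[Real fibered rational surfaces and hyperbolic varieties]
{Real fibered rational surfaces and topology of hyperbolic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism from a real variety to a projective space of the same dimension is
real fibered if only real points are sent to real points. We prove that a
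geometrically rational surface carries such a morphism exactly when its real
part is a non-empty union of spheres and projective planes. We also find, in
every dimension at least $2$, all manifolds that are real parts of non-singular
hyperbolic varieties.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ahlfors \cite{Ahl50}, a real curve has a real fibered morphism
to the line if and only if its real part disconnects its complex part. Kummer,
Le Texier and Manzaroli \cite{KLM23} raised the problem of characterising the
varieties of higher dimension with such a morphism, and solved it for del Pezzo
surfaces. They left open which minimal conic bundles are real fibered or
hyperbolic, and they left incomplete the list of real parts of hyperbolic
surfaces. Here we solve their problem for all geometrically rational surfaces
and answer both questions, the second one in every dimension.

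\medskip

Unless stated otherwise, a variety $X$ is defined over $\R$, projective,
non-singular and geometrically irreducible, and its real part $\R X$ is
non-empty. Morphisms, line bundles and sections are defined over $\R$ as well.

\begin{defi}
Let $X$ be a variety of dimension $k$. A morphism $f:X\to\PP^k$, not necessarily
finite, is \emph{real fibered} if $f^{-1}(\RP^k)=\R X$.

A variety $X\subset\PP^N$ of dimension $k$ is \emph{hyperbolic} if there is a
real linear subspace $\Lambda$ of codimension $k+1$, disjoint from $X$, such
that the projection from $\Lambda$ is real fibered on $X$.
\end{defi}

These notions come from \cite{SV18} and \cite{KS20}. Kummer and Shamovich
\cite{KS20} showed that a real fibered morphism restricts to a covering
$\R X\to\RP^k$. For $k\ge2$, the manifold $\R X$ is therefore a disjoint union
of $s$ spheres and $r$ projective spaces, which we write as
\[
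\R X\simeq sS^k\sqcup r\RP^k .
\]
For surfaces that are rational over $\C$, there is no other obstruction.

\begin{thm}\label{thm:rational}
A geometrically rational surface $X$ admits a real fibered morphism to $\PP^2$
if and only if each connected component of $\R X$ is a sphere or a projective
plane.
\end{thm}

The case of del Pezzo surfaces is \cite[Corollary 1.3]{KLM23}. There $\R X$ has
at most five components, whereas every pair $(s,r)\neq(0,0)$ occurs in Theorem
\ref{thm:rational}.

A conic bundle $X\to\PP^1$ is \emph{minimal} if the real Picard rank of $X$ is
$2$. It then has an even number $2s$ of singular fibres. If $s=0$, then $\R X$
is a torus or a Klein bottle, and otherwise $\R X\simeq sS^2$, see
\cite[Theorems 1.8 and 2.2]{Kol97}. As in \cite{BM11}, we call the bundle
\emph{exceptional} if it has a complex section of self-intersection $-s$.
Hyperbolic minimal conic bundles with arbitrarily many spheres are constructed
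in \cite[Section 7]{KLM23}. The complete picture is as follows.

\begin{thm}\label{thm:conic}
Let $X\to\PP^1$ be a minimal conic bundle with $2s>0$ singular fibres. Then $X$
admits a real fibered morphism to $\PP^2$, and the following conditions are
equivalent:
\begin{enumerate}[(i)]
\item $X$ has a hyperbolic embedding;
\item $X$ admits a finite real fibered morphism to $\PP^2$;
\item the conic bundle is not exceptional.
\end{enumerate}
\end{thm}

We now turn to arbitrary dimension. The real part of a hyperbolic hypersurface
consists of nested spheres and at most one projective space, see
\cite[Theorem 5.2]{HV07}. In higher codimension, the pairs $(s,r)$ realised by
hyperbolic surfaces are determined in \cite[Section 7]{KLM23}, apart from the
pairs with $s=2$ and $r\ge2$. Recall that a subvariety of $\PP^N$ is
\emph{non-degenerate} if it lies in no hyperplane.

\begin{thm}\label{thm:codim}
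Let $k\ge2$, and let $X$ be a non-degenerate hyperbolic variety of dimension $k$
and codimension $c$ with $\R X\simeq sS^k\sqcup r\RP^k$. Then $c\le s$. If
$r\ge2$, then also $c\ge k+1$.

Conversely, such a variety exists whenever $k+1\le c\le s$ and $r\ge0$.
\end{thm}

\begin{cor}\label{cor:types}
Let $k\ge2$ and $(s,r)\ne(0,0)$. The manifold $sS^k\sqcup r\RP^k$ is the real
part of a hyperbolic variety if and only if $r\le1$ or $s\ge k+1$.
\end{cor}

In particular, none of the pairs left undecided in \cite{KLM23} is realised. In
dimension at least $4$ we can also describe the varieties for which the bound
$c\le s$ is attained.

\begin{thm}\label{thm:extremal}
Let $X$ be as in Theorem \ref{thm:codim}, with $k\ge4$ and $c=s$. Then $X$ is a
projective space, a quadric, a cubic hypersurface, an intersection of two
quadrics, or a quadric fibration over $\PP^1$ all of whose singular fibres are
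real.
\end{thm}

\begin{rem}
The list would be longer for surfaces. The del Pezzo surfaces of real Picard
rank $1$ and degree $2$ or $1$ have hyperbolic embeddings with $c=s=4$, see
\cite[Table 1]{KLM23}.
\end{rem}

These results do not characterise real fibered varieties in general. Some
hypothesis on the complex surface is needed in Theorem \ref{thm:rational}:
there is a quartic surface whose real part is a sphere and which has no real
fibered morphism \cite[Example 3.2]{KLM23}. Section \ref{sec:example} shows that
the theorem already fails for ruled surfaces. We also do not determine the real
parts of hyperbolic varieties of a prescribed codimension $2\le c\le k$, beyond
the restrictions $c\le s$ and $r\le1$.

\section{Properties of real fibered morphisms}\label{sec:properties}

All our obstructions rest on the following result.

\begin{thm}[{\cite[Theorem 2.19 and Corollary 2.20]{KS20}}]\label{thm:covering}
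Let $f:X\to\PP^k$ be real fibered, with $k\ge2$. Then $f$ is unramified at every
point of $\R X$, and $\R X\to\RP^k$ is a covering. Consequently
$\R X\simeq sS^k\sqcup r\RP^k$ with $\deg f=2s+r$.
\end{thm}

The morphism is assumed to be finite in \cite{KS20}. As observed in
\cite[Lemma 3.1]{KLM23}, this is no restriction. Indeed, a complex variety of
positive dimension has non-real points, so $f$ is finite over a Zariski open
neighbourhood of $\RP^k$.

To prove that a morphism is real fibered we will only count points in generic
fibres, and then apply the next lemma.

\begin{lem}\label{lem:generic}
Let $X$ be a variety of dimension $k$, and let $f:X\to\PP^k$ be surjective.
Suppose that the fibres over a dense subset of $\RP^k$ consist of real points.
Then each connected component of each fibre over $\RP^k$ is invariant under
complex conjugation.
\end{lem}

\begin{proof}
Let $X\to Y\to\PP^k$ be the Stein factorisation of $f$. We have to show that a
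point $y\in Y$ lying over $\RP^k$ is real. If it is not, choose a Euclidean
neighbourhood of $y$ without real points. The finite surjective map
$Y\to\PP^k$ is open, so the image of this neighbourhood meets the given dense
subset. The corresponding fibre of $f$ then contains a non-real point, which is
a contradiction.
\end{proof}

A line bundle $L$ on $X$ induces a topological real line bundle on $\R X$. We
say that $L$ is \emph{trivial} or \emph{non-trivial} on a subset of $\R X$ if
the induced bundle is. On a component of a real curve, a non-zero section has an
even number of zeros in the first case and an odd number in the second, counted
with multiplicities. The next lemma is a variant of the classical parity
argument for $M$-curves, for which we refer to \cite{Gab06,KSh20}.

\begin{lem}\label{lem:curve}
Let $M$ be a line bundle of degree $2s+r>0$ on a curve $C$. Let
$O_1,\dots,O_{s+r}$ be distinct components of $\R C$, such that $M$ is trivial
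on $O_i$ exactly when $i\le s$. Fix a subspace $U\subset H^0(C,M)$ and points
$q_i\in O_i$ for $i\le s$. Denote by $U_q$ the space of elements of $U$
vanishing at all $q_i$, considered as sections of $M_q=M(-q_1-\dots-q_s)$.
\begin{enumerate}[(i)]
\item A non-zero section of $M_q$ has one simple zero on each $O_i$, and no
other zeros. Moreover $\dim U\le s+2$.
\item If $\dim U=s+2$, then $U_q$ is a pencil without base points, and the
elements of $U$ take arbitrary values at $q_1,\dots,q_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $M_q$ has degree $s+r$ and is non-trivial on all the $s+r$ circles
$O_i$. This proves the assertion about zeros. Vanishing at a given non-real
point imposes at most $2$ real linear conditions, and no non-zero element of
$U_q$ satisfies them. So $\dim U_q\le2$, and $\dim U\le s+2$.

If $\dim U=s+2$, then $\dim U_q=2$ and the evaluation map at $q_1,\dots,q_s$ is
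onto. A base point of $U_q$ would lie on some $O_i$. The pencil has a non-zero
element vanishing at any other given point of $O_i$, and this element would have
$2$ zeros on $O_i$.
\end{proof}

Finally we recall the numerical invariants of quadric fibrations. Let $\EE$ be a
vector bundle of rank $k+1$ and degree $e$ on a curve of genus $q$. Denote by
$H$ the tautological class of $\PP(\EE)$ and by $F$ the class of a fibre. If
$X\subset\PP(\EE)$ is a non-singular divisor numerically equivalent to $2H+bF$,
then on $X$ we have
\begin{equation}\label{eqn:quadric}
H^k=2e+b\qquad\text{and}\qquad K_X+(k-1)H\equiv(2q-2+e+b)F .
\end{equation}
The discriminant of the quadratic form defining $X$ has degree $2e+(k+1)b$.

\section{Real fibered rational surfaces}\label{sec:surfaces}

We single out a class of line bundles which give real fibered morphisms, and
which is preserved by blowing up any point of a sphere.

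\begin{defi}\label{def:admissible}
Let $X$ be a surface with $\R X\simeq sS^2\sqcup r\RP^2$. A line bundle $L$ on
$X$ is \emph{admissible} if
\begin{enumerate}[(a)]
\item $L$ is non-trivial on each of the $r$ projective planes;
\item $L$ is globally generated, $L^2=2s+r$, and $h^0(X,L)\ge s+3$;
\item there is no connected conjugation invariant curve $\Gamma\subset X$ with
$L\cdot\Gamma=0$.
\end{enumerate}
\end{defi}

The proof of the next proposition follows the strategy used in
\cite[Sections 4 and 5]{KLM23} for very ample line bundles on del Pezzo
surfaces. One passes to a curve meeting every sphere, and then counts real
points in the fibres by a topological degree.

\begin{prop}\label{prop:fibered}
If $L$ is admissible, then there is a real fibered morphism $f:X\to\PP^2$ with
$f^*\OO(1)=L$.
\end{prop}

\begin{proof}
Denote the spheres by $S_1,\dots,S_s$, and fix a trivialisation of $L$ on each
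of them. Every sphere is Zariski dense in $X$, so we can choose points
$p_i\in S_i$ such that $(p_1,\dots,p_s)$ is general in $X^s$. For a fixed $i$,
the sections vanishing at all $p_j$ with $j\ne i$ form a space of dimension at
least $4$. They define a non-constant rational map, which is regular with
non-zero differential at the general point $p_i$. Hence some section vanishes at
all $p_j$ and has non-zero differential at $p_i$. A general linear combination
of these $s$ sections changes sign on every sphere.

After a small perturbation, Bertini's theorem gives a section $\sigma_0$ that
changes sign on every sphere and whose zero locus $C$ is non-singular. The curve
$C$ is connected, since $L$ is nef and big. Each $S_i$ contains a component
$O_i$ of $\R C$, and $L$ is trivial on $O_i$. On each projective plane we have
$w_1(L)^2\neq0$ by (a), so it contains a component of $\R C$ on which $L$ is
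non-trivial. We denote these components by $O_{s+1},\dots,O_{s+r}$.

Let $U$ be the image of $H^0(X,L)$ in $H^0(C,L|_C)$. The kernel of the
restriction map is spanned by $\sigma_0$, so $\dim U\ge s+2$. Choose points
$q_i\in O_i$ for $i\le s$, and apply Lemma \ref{lem:curve}. A general basis
$u,v$ of the pencil $U_q$, seen as a pair of sections of $L|_C$, has the
following properties. The section $u$ has $2s+r$ simple zeros
\[
q_1,\dots,q_s,\quad q'_1,\dots,q'_{s+r},\qquad\text{with } q'_j\in O_j .
\]
The section $v$ vanishes at all points $q_i$, and at none of the points $q'_j$.
By the same lemma, there is $w\in U$ with $w(q_i)\,v(q'_i)<0$ for all $i\le s$.
For small $\varepsilon>0$, the section $v+\varepsilon w$ has no common zero with
$u$, and takes opposite signs at $q_i$ and $q_i'$.

Extend $u$ and $v+\varepsilon w$ to sections $\sigma_1$ and $\sigma_2$ on $X$.
Then $f=[\sigma_0:\sigma_1:\sigma_2]$ is a morphism of degree $L^2=2s+r$. On the
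sphere $S_i$ it lifts to the map
\[
\frac{(\sigma_0,\sigma_1,\sigma_2)}{\|(\sigma_0,\sigma_1,\sigma_2)\|}
: S_i\longrightarrow S^2 .
\]
The preimage of $(0,0,1)$ consists of exactly one of the points $q_i$ and
$q_i'$, and $\sigma_0,\sigma_1$ are local coordinates there. So this lift has
degree $\pm1$, and every point of $\RP^2$ has at least $2$ preimages in $S_i$.
On each projective plane the map $f$ has odd degree, as $w_1(L)^2\ne0$, and is
thus onto $\RP^2$.

Every fibre over $\RP^2$ therefore contains at least $2s+r$ real points. A
generic fibre has exactly $2s+r$ points, so Lemma \ref{lem:generic} applies. By
(c), no fibre over $\RP^2$ has a connected component of positive dimension.
Hence all these fibres consist of real points.
\end{proof}

\begin{prop}\label{prop:blowup}
Let $L$ be an admissible line bundle on $X$, and let $p$ be any point of a
sphere of $\R X$. Let $\beta:\widetilde X\to X$ be the blow-up at $p$, with
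exceptional curve $E$. Then $\widetilde L=\beta^*L-E$ is admissible.
\end{prop}

\begin{proof}
We have $\R\widetilde X\simeq(s-1)S^2\sqcup(r+1)\RP^2$, and
\[
\widetilde L^2=2(s-1)+(r+1),\qquad
h^0(\widetilde X,\widetilde L)\ge(s-1)+3 .
\]
Since $\widetilde L\cdot E=1$, the bundle $\widetilde L$ is non-trivial on the
new projective plane. It remains to prove that $\widetilde L$ is globally
generated and satisfies (c).

Let $f$ be given by Proposition \ref{prop:fibered}, and let $C$ be the preimage
of a general real line through $f(p)$. The map $f$ is unramified along the fibre
over $f(p)$ by Theorem \ref{thm:covering}. So $C$ is non-singular by Bertini's
theorem, and it is connected as before. Each component of $\R X$ contains
exactly one component of $\R C$. Apply Lemma \ref{lem:curve} to the image $U$ of
$H^0(X,L)$ in $H^0(C,L|_C)$, with $q_1=p$. Letting $q_2,\dots,q_s$ vary, we see
that the elements of $U$ vanishing at $p$ have no common zero as sections of
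$L|_C(-p)$. The strict transform of $C$ is a member of $|\widetilde L|$, and we
have just shown that it contains no base point of $|\widetilde L|$. Hence
$\widetilde L$ is globally generated.

Suppose that $\Gamma\subset\widetilde X$ is a reduced connected invariant curve
with $\widetilde L\cdot\Gamma=0$. The linear system $|\widetilde L|$ contracts
$\Gamma$ to a point and maps $E$ onto a line. So some member of
$|\widetilde L|$ contains $\Gamma$ and does not contain $E$, which implies
$\Gamma\cdot E\le1$. The case $\Gamma\cdot E=0$ is excluded by condition (c) for
$L$. Thus exactly one irreducible component of $\Gamma$ meets $E$. Its image
$\Gamma'\subset X$ is an irreducible real curve through $p$ with
$L\cdot\Gamma'=1$, so $f$ maps $\Gamma'$ isomorphically onto a real line. Then
$\R\Gamma'$ is a circle through $p$ on which $L$ is non-trivial. This is
impossible, since $p$ lies on a sphere.
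\end{proof}

\begin{prop}\label{prop:conic}
Let $\pi:X\to\PP^1$ be a minimal conic bundle with $2s>0$ singular fibres, and
let $F$ be the class of a fibre. Then $L=-K_X+(s-2)F$ is admissible. It is very
ample unless the conic bundle is exceptional.
\end{prop}

\begin{proof}
The surface $X$ embeds in $\PP(\EE)$, where $\EE=\pi_*L$ has rank $3$, as a
divisor of class $2H+bF$ with $H|_X=L$. Put $e=\deg\EE$. From $K_X^2=8-2s$ we
get $L^2=2s$. So \eqref{eqn:quadric} gives $2e+b=2s$ and $e+b=s$, that is $e=s$
and $b=0$. Write
\[
\EE=\OO(a_0)\oplus\OO(a_1)\oplus\OO(a_2),\qquad a_0\le a_1\le a_2 .
\]
In the corresponding fibre coordinates, $X$ has an equation
\[
\sum_{i,j}A_{ij}(t)\,x_ix_j=0,
\]
where $A_{ij}=A_{ji}$ is a binary form of degree $a_i+a_j$. The image of $\R X$
in $\RP^1$ is a union of $s$ disjoint closed arcs, see \cite[Theorem 2.2]{Kol97}
and its proof. Outside these arcs the matrix $(A_{ij}(t))$ is definite. In
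particular $A_{00}\ne0$, so $a_0\ge0$. Hence $L$ is globally generated and
$h^0(X,L)=h^0(\PP^1,\EE)=s+3$.

If $a_0>0$, then $H$ is very ample. If $a_0=0<a_1$, then $|H|$ embeds the
complement of the section $\{x_1=x_2=0\}$. This section is disjoint from $X$,
because $A_{00}$ is a non-zero constant. In both cases $L$ is very ample, and so
admissible.

If $a_0=a_1=0$, then every curve contracted by $|H|$ lies in $\{x_2=0\}$. On
this surface $X$ is cut out by a definite quadratic form in $x_0,x_1$ with
constant coefficients. Therefore the only irreducible curves in $X$ on which $L$
has degree $0$ are two disjoint conjugate sections, and $L$ is again admissible.

By adjunction, any complex section $\Sigma$ of $\pi$ satisfies
\begin{equation}\label{eqn:section}
L\cdot\Sigma=\Sigma^2+s .
\end{equation}
So the conic bundle is exceptional exactly when $a_0=a_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
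The first assertion and the implication (iii)$\Rightarrow$(i) follow from
Propositions \ref{prop:fibered} and \ref{prop:conic}. The implication
(i)$\Rightarrow$(ii) is clear.

Suppose that $X$ has a section $\Sigma$ with $\Sigma^2=-s$, and that
$f:X\to\PP^2$ is finite. The real Picard rank is $2$, so the ample class
$M=f^*\OO(1)$ can be written as $mL+nF$ with rational $m$ and $n$. Intersecting
with a component of a singular fibre shows that $m$ is a positive integer. By
\eqref{eqn:section} we have $n=M\cdot\Sigma>0$. Hence
\[
\deg f=M^2=2sm^2+4mn>2s,
\]
and $f$ is not real fibered by Theorem \ref{thm:covering}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The condition is necessary by Theorem \ref{thm:covering}. Suppose that it holds.
By \cite[Theorems 1.8, 1.9 and 2.2]{Kol97}, the surface $X$ is obtained by
successive blow-ups of real points and of pairs of conjugate points from a
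surface $X_0$, which is either a minimal conic bundle over $\PP^1$ or one of the
four surfaces in the following table.
\[
\begin{array}{l|c|c|c|c}
X_0&\R X_0&L&L^2&h^0(L)\\ \hline
\PP^2&\RP^2&\OO(1)&1&3\\
\text{quadric}&S^2&\OO(1)&2&4\\
\text{del Pezzo of degree }2&4S^2&-2K&8&7\\
\text{del Pezzo of degree }1&4S^2\sqcup\RP^2&-3K&9&7
\end{array}
\]
The line bundles in the table are very ample, and they satisfy (b). Where a
projective plane is present, $L$ is non-trivial on it, since $L^2$ is odd. So
they are admissible.

Blowing up a real point lowers the Euler characteristic of a component by $1$,
and blowing up a conjugate pair does not change the real part. Therefore all
components of $\R X_0$ have positive Euler characteristic, and every real centre
lies on a sphere. In particular, if $X_0$ is a conic bundle, then it has
singular fibres, and Proposition \ref{prop:conic} provides an admissible line
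bundle.

The exceptional divisor over a conjugate pair has no real points, so we may
perform the real blow-ups first. This gives a factorisation $X\to X_1\to X_0$,
where $X_1\to X_0$ has only real centres and $X\to X_1$ has only non-real ones.
By Proposition \ref{prop:blowup}, the surface $X_1$ carries an admissible line
bundle. By Proposition \ref{prop:fibered}, it has a real fibered morphism to
$\PP^2$. The map $X\to X_1$ is an isomorphism over $\R X_1$, so the composition
is real fibered as well.
\end{proof}

\section{Hyperbolic varieties}\label{sec:hyperbolic}

Let $X\subset\PP^{k+c}$ be a non-degenerate hyperbolic variety of dimension
$k\ge2$, with real fibered projection $f$ and $\R X\simeq sS^k\sqcup r\RP^k$.
Put $L=\OO_X(1)$, and let $C$ be the preimage of a general real line of $\PP^k$.
By Bertini's theorem and Theorem \ref{thm:covering}, this is a non-singular
connected curve of degree $2s+r$. Its real part consists of one circle in each
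component of $\R X$. The bundle $L$ is trivial on the circles $O_1,\dots,O_s$
lying in the spheres, and non-trivial on the other $r$ circles.

\begin{lem}\label{lem:bound}
We have $c\le s$. If $c=s\ge1$, then $C$ has genus $s+r-1$ and $H^1(C,L|_C)=0$.
\end{lem}

\begin{proof}
The curve $C$ is obtained from $X$ by $k-1$ successive hyperplane sections, all
of them non-singular and connected. At each step, a section of $L$ vanishing on
the hyperplane section is a constant multiple of its equation. So the linear
forms restrict to a subspace $U\subset H^0(C,L|_C)$ of dimension $c+2$, and
Lemma \ref{lem:curve} gives $c\le s$.

Suppose that $c=s\ge1$, so that $C$ spans a space $\PP^{s+1}$. Project $C$ from
general points $q_i\in O_i$, with $2\le i\le s$. By the trisecant lemma, this
maps $C$ birationally onto a plane curve of degree $m=s+r+1$. The bundle
$L|_C(-q_2-\dots-q_s)$ is non-trivial on the $m-2$ components of $\R C$
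different from $O_1$. Their images are non-contractible loops in $\RP^2$, so any
two of them intersect. A point lying on $j$ of these loops is a point with at
least $j$ branches, and lowers the genus by at least $\binom j2$. Hence the
genus $g$ of $C$ satisfies
\[
g\le\binom{m-1}2-\binom{m-2}2=s+r-1 .
\]
The opposite inequality is Harnack's. Finally $h^0(C,L|_C)=s+2$ by Lemma
\ref{lem:curve}, and this number equals $\deg C+1-g$. So $H^1(C,L|_C)=0$ by the
Riemann--Roch theorem.
\end{proof}

The following construction extends to all dimensions the use of conic bundles in
scrolls made in \cite[Section 7]{KLM23}.

\begin{prop}\label{prop:construction}
Let $k\ge2$, $s\ge k+1$ and $r\ge0$. There is a non-degenerate hyperbolic
variety $X\subset\PP^{k+s}$ with $\R X\simeq sS^k\sqcup r\RP^k$.
\end{prop}

\begin{proof}
Write $s=a_0+\dots+a_k$ with all $a_i\ge1$. The linear system $|H|$ embeds the
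scroll $P=\PP(\bigoplus_i\OO(a_i))$ in $\PP^{k+s}$. In terms of an affine
coordinate $t$ on $\PP^1$ and fibre coordinates $x_0,\dots,x_k$, it is spanned
by the sections $t^jx_i$ with $0\le j\le a_i$.

Choose $s+r$ disjoint compact intervals in $\R$. For each $i$, declare $a_i$ of
them to be \emph{of type $i$}, so that each interval has at most one type. Call
the remaining $r$ intervals \emph{free}. Let $p_i$ be a monic polynomial of
degree $2a_i+r$, whose roots are the endpoints of the intervals of type $i$ and
one interior point of each free interval. We take these interior points to be
distinct for different $i$. Let $u_i$ be a monic polynomial of degree $a_i$ with
a root in the interior of each interval of type $i$. Consider the divisor
\[
X=\Big\{\sum_{i=0}^kp_i(t)\,x_i^2=0\Big\}\subset P
\]
of class $2H+rF$. It is non-singular, because $p_0\cdots p_k$ has simple roots
and the fibre over $t=\infty$ is non-singular. Its general fibre is an
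irreducible quadric spanning the fibre of $P$, so $X$ is irreducible and
non-degenerate. It has degree $2s+r$ by \eqref{eqn:quadric}.

The sections $u_i(t)x_i$ of $H$ vanish simultaneously only at points where
$u_i(t)=0$ for some $i$ and $x_j=0$ for all $j\ne i$. These points do not lie on
$X$, since $p_i$ and $u_i$ have no common root. So
\[
f=[u_0x_0:\dots:u_kx_k]:X\longrightarrow\PP^k
\]
is a linear projection with centre disjoint from $X$. It is finite of degree
$2s+r$.

Let $y\in\RP^k$ be a point with non-zero coordinates. Each real zero $t$ of the
rational function
\[
R_y(t)=\sum_{i=0}^k\frac{p_i(t)}{u_i(t)^2}\,y_i^2
\]
gives a real point $x_i=y_i/u_i(t)$ of $f^{-1}(y)$. Outside the intervals, all
$p_i(t)$ have the same sign. This common sign changes across a free interval, so
$R_y$ has a zero in each free interval. On an interval of type $i$, the $p_j$
with $j\ne i$ have a constant sign $\eta$, and $p_i$ has sign $-\eta$ in the
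interior. So $R_y$ has sign $\eta$ at both endpoints, and tends to
$-\eta\infty$ at the root of $u_i$. Thus it has $2$ zeros in this interval. We
have found $2s+r$ real points in $f^{-1}(y)$, and $f$ is real fibered by Lemma
\ref{lem:generic}.

There are no real points of $X$ outside the intervals. By Theorem
\ref{thm:covering} and the above count, the part of $\R X$ over a free interval
is a covering of $\RP^k$ of degree $1$. Over an interval of type $i$ we have
$x_i\ne0$ on $\R X$, and setting $x_i=1$ gives the equation
\[
\sum_{j\ne i}|p_j(t)|\,x_j^2=|p_i(t)| .
\]
This is a family of ellipsoids shrinking to a point at both endpoints, hence a
sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
The inequality $c\le s$ is contained in Lemma \ref{lem:bound}. A component of
$\R X$ homeomorphic to $\RP^k$ is mapped diffeomorphically onto $\RP^k$ by $f$.
So it meets some real linear space of dimension $c$ transversally in a single
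point, and realises the non-zero class of $H_k(\RP^{k+c};\Z/2\Z)$. If $c\le k$,
this class has non-zero self-intersection, so there cannot be two such
components. Hence $r\ge2$ implies $c\ge k+1$.

The converse for $c=s$ is Proposition \ref{prop:construction}. To lower the
codimension, we argue as is done for curves in \cite[Section 2]{KS20}. Let $X$
be non-degenerate of codimension $c>k+1$, and hyperbolic with respect to
$\Lambda$. By Theorem \ref{thm:covering}, the projection from any real subspace
close to $\Lambda$ still restricts to a covering $\R X\to\RP^k$ with $\deg X$
sheets, and so is real fibered. The secant variety of $X$ has dimension at most
$2k+1<k+c$. We may therefore assume that $\Lambda$ contains a real point outside
the secant variety. The projection from this point embeds $X$ as a
non-degenerate variety of codimension $c-1$, which is hyperbolic with respect to
the image of $\Lambda$.
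\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
A hyperbolic variety is hyperbolic in its linear span. So by Theorem
\ref{thm:codim}, it only remains to recall the classical examples with $r\le1$.
Every real line through $[1:0:\dots:0]$ meets the hypersurface
\[
x_0^r\prod_{j=1}^s\big(x_1^2+\dots+x_{k+1}^2-j\,x_0^2\big)=0
\]
in $2s+r$ distinct real points. This property and the topology of the real part
persist under a small perturbation making the hypersurface non-singular.
\end{proof}

For Theorem \ref{thm:extremal} we need a result from adjunction theory, due to
Sommese \cite{Som86}; see also \cite[Chapter 7]{BS95} and
\cite[Corollary 3.5]{Fuk04}.

\begin{thm}\label{thm:adjunction}
Let $L$ be a very ample line bundle on a complex projective manifold $X$ of
dimension $k\ge4$, with $H^0(X,K_X+(k-2)L)=0$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $(X,L)$ is a projective space or a quadric, with $L=\OO(1)$;
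\item $K_X=-(k-1)L$;
\item $X$ is a $\PP^{k-m}$-bundle over a non-singular variety of dimension
$m\in\{1,2\}$, and $K_X+(k-m+1)L$ is the pull-back of an ample line bundle;
\item $X$ is a quadric fibration over a non-singular curve, and $K_X+(k-1)L$ is
the pull-back of an ample line bundle;
\item $X$ is the blow-up of $\PP^4$ at a finite, possibly empty, set of points,
and $K_X+3L$ is the pull-back of $\OO(1)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
If $s=0$, then $X$ is a projective space, so assume that $s\ge1$. The bundle
$K_X+(k-2)L$ restricts to $K_C-L|_C$ on $C$, and the latter has no sections by
Lemma \ref{lem:bound}. The curves $C$ sweep out a Zariski dense subset of $X$,
so Theorem \ref{thm:adjunction} applies. The morphisms in cases (iii)--(v) are
given by multiples of real line bundles, and are therefore defined over $\R$.

There is nothing to prove in case (i). In case (ii) the curve $C$ has genus $1$,
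so $s+r=2$ by Lemma \ref{lem:bound}. If $(s,r)=(1,1)$, then $X$ is a cubic
hypersurface. If $(s,r)=(2,0)$, then $X$ is a del Pezzo manifold of degree $4$
and codimension $2$, that is an intersection of two quadrics. In case (v) the
manifold $\R X$ is connected, so $\deg X\le2$ and we are in case (i).

In case (iii), a component $Z$ of $\R X$ is an $\RP^{k-m}$-bundle over a closed
connected manifold $W$ of dimension $m$. As $Z$ is covered by $S^k$, the group
$\pi_1(Z)$ is finite and $\pi_2(Z)=0$. So $\pi_1(W)$ is finite, which forces
$m=2$ and $\pi_2(W)=\Z$. The homotopy exact sequence then embeds $\Z$ in
$\pi_1(\RP^{k-2})=\Z/2\Z$. Hence this case does not occur.

In case (iv), let $\pi:X\to B$ be the fibration and let $q$ be the genus of $B$.
Then $X$ is a divisor of numerical class $2H+bF$ in $\PP(\pi_*L)$. Put
$e=\deg\pi_*L$. The curve $C$ has degree $2s+r$ and genus $s+r-1$, so
\eqref{eqn:quadric} gives
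\[
2e+b=2s+r\qquad\text{and}\qquad s+r-2=2q-2+e+b .
\]
Thus $e=s+2q$ and $b=r-4q$, and the discriminant has degree
\[
2e+(k+1)b=2s+(k+1)r-4kq .
\]
Since $X$ is non-singular, each singular fibre has corank $1$, and so contains
exactly one critical point of $\pi$. On the other hand, each component of $\R X$
has finite fundamental group, so the restriction of $\pi$ to it lifts to a real
valued function. A smooth function has at least $2$ critical points on $S^k$,
and at least $k+1$ on $\RP^k$ by the Lusternik--Schnirelmann theorem. Hence
$\pi$ has at least $2s+(k+1)r$ real critical points. We conclude that $q=0$, so
that $B=\PP^1$, and that all singular fibres are real.
\end{proof}

\section{A ruled surface without real fibered morphisms}\label{sec:example}

The following example shows that ``rational'' cannot be replaced by ``ruled'' in
Theorem \ref{thm:rational}. Let $B$ be a non-hyperelliptic curve of genus at
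least $3$. Choose a rational function $g$ on $B$ with no real poles and exactly
$2$ real zeros, both simple, such that the set $\{g\ge0\}\subset\R B$ is an arc.
Such a function is obtained by approximating a smooth function on $\R B$ in the
$C^1$ topology. The surface
\[
\{x^2+y^2=g\,z^2\}\subset B\times\PP^2
\]
is non-singular along its real part, which is a sphere. Resolving its
singularities gives a surface $X$ with $\R X\simeq S^2$, birational over $\C$ to
$B\times\PP^1$.

\begin{prop}
There is no real fibered morphism $X\to\PP^2$.
\end{prop}

\begin{proof}
Such a morphism would have degree $2$ by Theorem \ref{thm:covering}. It would
then define a birational involution of $X$ with rational quotient. As $B$ has
positive genus, this involution preserves the ruling $X\to B$, and induces an
automorphism $\iota$ of $B$ of order at most $2$. The curve $B/\iota$ is
dominated by $\PP^2$, and so is rational. This is impossible, since $B$ is
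neither rational nor hyperelliptic.
\end{proof}

\end{document}
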